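\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\textsf{OPT}}
\newcommand{\Sim}{\operatorname{Sim}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\allowdisplaybreaks

\title{A $(7/3+\eps)$-Approximation for Min Max Correlation Clustering\\ in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

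\begin{abstract}
We study the problem of clustering a complete signed graph so that the largest number of disagreements at a vertex is as small as possible. For every fixed $\eps>0$, we give a $(7/3+\eps)$-approximation that runs in time $O(m\log^2 n)$, where $m$ is the number of positive edges. The best previously published factors were $3$ in polynomial time and $3+\eps$ in nearly linear time. Our algorithm uses local search to cover the vertices of large degree by overlapping clusters, and then removes the overlaps with one bipartite matching computation. The main step of the analysis shows that every locally optimal cover satisfies Hall's condition.
\end{abstract}

\section{Introduction}

An instance of correlation clustering is a complete graph $G=(V,E)$ on $n$ vertices whose edges carry signs. A positive $(+)$ edge asks for its endpoints to share a cluster, and a negative $(-)$ edge asks for them to be kept apart. A partition of $V$ usually cannot grant every request, and the edges whose requests are denied are its \textit{disagreements}.

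This paper concerns the \textit{Min Max} objective, which is the largest number of disagreements incident to a single vertex. It was proposed by Puleo and Milenkovic \cite{PM16} as a way to ensure that no vertex is clustered badly. Rounding a linear program gave approximation factors of $48$ \cite{PM16}, then $7$ \cite{CGS17}, and then $5$ \cite{KMZ19}. Davies, Moseley, and Newman \cite{DMN23} showed that the linear program need not be solved: by comparing neighborhoods, they obtained a $40$-approximation in matrix multiplication time. Heidrich, Irmai, and Andres \cite{HIA24} lowered the factor to $4$. Cao, Roche, and Su \cite{CRS25} lowered it to $3$, and to $3+\eps$ in nearly linear time.

The last two results rest on uniqueness. Write $\OPT$ for the optimal value. A vertex of positive degree at most $3\cdot\OPT$ can be left as a singleton, while on the remaining vertices all optimal solutions induce the same partition, which can be read off from the neighborhoods. Below degree $3\cdot\OPT$ uniqueness fails. For example, replace each vertex of a long even cycle by a positive clique of size $q$, and join consecutive cliques by positive edges. All degrees are $3q-1$, and both perfect matchings of the cycle give clusterings of value $q$. An algorithm that beats the factor $3$ must cope with local choices that do not fit together.

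\subsection{Our contributions}

We show that inconsistent local choices can be repaired down to degree $\frac73\OPT$, and that this can be done in nearly linear time. The input is given as lists of positive neighbors, and $m\ge n$ denotes the number of positive edges, counting a self-loop at each vertex.

\begin{theorem}\label{thm:main}
For every $0<\eps\le 1/2$, there is a randomized algorithm that, with probability $1-O(1/n)$, finds a $(7/3+\eps)$-approximation for Min Max correlation clustering on complete graphs. It runs in time $O(f(\eps)\, m\log^2 n)$, where $f(\eps)=(1/\eps)^{O(1/\eps^2)}$.
\end{theorem}

Randomness is used only for speed.

\begin{corollary}\label{cor:det}
For every fixed $\eps>0$, there is a deterministic polynomial-time $(7/3+\eps)$-approximation for Min Max correlation clustering on complete graphs.
\end{corollary}

For fixed $\eps$, Theorem \ref{thm:main} has the same asymptotic run-time as the $(3+\eps)$-approximation of \cite{CRS25}. Its dependence on $\eps$ is much worse, and the hidden absolute constant is enormous, so the result is a theoretical one.

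\subsection{Related work}

Bansal, Blum, and Chawla \cite{BBC04} introduced correlation clustering with the goal of minimizing the total number of disagreements. For the Min Max objective on complete graphs, Puleo and Milenkovic \cite{PM16} proved \textsf{NP}-hardness, and Chatziafratis, Gupta, and Lee \cite{CGL20} proved that factors below $4/3$ are \textsf{NP}-hard. Recent work on incomplete instances \cite{RSDON26} lists $4/3$ and $3$ as the best bounds for complete graphs.

The name ``min-max correlation clustering'' is also used for a different objective, due to Ahmadi, Khuller, and Saha \cite{AKS19}, in which disagreements are totalled over each \textit{cluster}. Kalhan, Makarychev, and Zhou \cite{KMZ19} give a $(2+\eps)$-approximation for that problem. That guarantee does not apply to the per-vertex objective studied here.

Several of our ingredients come from earlier work. The observation that vertices in one optimal cluster have close neighborhoods appears in \cite{DMN23}. Guessing the optimum and recovering the clusters of vertices of degree above $4\cdot\OPT$ come from \cite{HIA24}. Treating low-degree vertices as material with which to fill the clusters of high-degree vertices comes from \cite{CRS25}. Our counting of sets that are needed by one optimal cluster or by several follows the local search analysis of Hurkens and Schrijver \cite{HS89}. Section \ref{sec:candidates} uses the perceptron argument \cite{Nov62}, Littlestone's mistake trees \cite{Lit88}, and the extraction of ``good'' sets from the stable regularity lemma of Malliaris and Shelah \cite{MS14}.

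\section{Notation and Preliminaries}

Every vertex has a positive self-loop. Let $N_u$ be the positive neighborhood of $u$, so that $u\in N_u$, and let $d_u=|N_u|$. We identify a set $S$ with its indicator vector $\one_S$. For $x\in[0,1]^V$, write $x(A)=\sum_{v\in A}x(v)$ and
\begin{equation}\label{eq:y}
y(u,x)=\|\one_{N_u}-x\|_1=d_u+x(V)-2x(N_u).
\end{equation}
If $S$ is the cluster of $u$, then $y(u,S)=|N_u\triangle S|$ is the number of disagreements at $u$.

Fix an optimal clustering. We call its parts \textit{optimal clusters} and write $C(u)$ for the one containing $u$. Except in Section \ref{sec:complete}, we assume that we know an integer $t\ge\max\{\OPT,1\}$, and we set
\[\phi=\lfloor(1+\eps)t\rfloor .\]
Our goal is a clustering of value at most $7\phi/3$.

An optimal cluster is \textit{giant} if it contains a vertex $p$ with $d_p>4t$. A vertex $u$ is \textit{high} if it is not in a giant cluster and $d_u>7\phi/3+1$. Let $H$ be the set of high vertices. For $u\in H$, put
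\[e_u=d_u-2\phi>\phi/3+1.\]
Two high vertices $u,v$ are \textit{similar} if $|N_u\triangle N_v|\le2\phi$, and $\Sim(u)$ is the set of high vertices similar to $u$.

\begin{definition}
A set $S\subseteq V$ is \textit{valid} if it meets $H$, avoids the giant clusters, and satisfies $y(v,S)\le\phi$ for all $v\in S$. Its \textit{excess} and its \textit{demand} are
\[\sigma_S=|S|-\phi\qquad\text{and}\qquad\delta_S=\sigma_S-\phi/3 .\]
For an optimal cluster $C$ that meets $H$, we also write $\sigma^*_C=|C|-t$.
\end{definition}

Any two high vertices of a valid set are similar, by the triangle inequality.

\begin{fact}\label{fact:basic}
Let $S$ and $T$ be valid.
\begin{enumerate}
\item[(a)] If $u\in S\cap H$, then $e_u\le\sigma_S\le d_u\le4\phi$. In particular, $\delta_S>1$ and $\sigma_S\ge2$.
\item[(b)] If $v\in S$, then $|N_v\cap S|\ge(d_v+\sigma_S)/2$.
\item[(c)] If $u\in H$ is similar to a vertex of $S$, then $|N_u\cap S|\ge(e_u+\sigma_S)/2$.
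\item[(d)] If $S\cap T\ne\emptyset$, then $|S\cap T|\ge(\sigma_S+\sigma_T)/2$.
\end{enumerate}
When one of the sets is an optimal cluster $C$, these statements also hold with $\sigma^*_C$ as its excess.
\end{fact}

\begin{proof}[Proof of Fact \ref{fact:basic}]
Part (a) holds because $|S|$ is within $\phi$ of $d_u$. Parts (b) and (c) follow from (\ref{eq:y}), using $y(v,S)\le\phi$ and $y(u,S)\le2\phi+\phi$. For (d), take $v\in S\cap T$ and apply (b) to the bound $|S\cap T|\ge|N_v\cap S|+|N_v\cap T|-d_v$. For an optimal cluster, use $y(v,C)\le t$ in place of $y(v,S)\le\phi$.
\end{proof}

\begin{fact}\label{fact:three}
Let $u\in H$, let $x_0,\dots,x_r\in[0,1]^V$ satisfy $\sum_i x_i\le\one_V$, and let $s_0,\dots,s_r>\phi/3$. Suppose that $x_0(N_u)\ge(d_u+s_0)/2$ and that $x_i(N_u)\ge(e_u+s_i)/2$ for $i\ge1$. Then $r\le2$, and
\[\sum_{i=0}^r(s_i-\phi/3)\le4\phi/3\ \text{ if } r=1,\qquad \sum_{i=0}^r(s_i-\phi/3)<2\phi/3\ \text{ if } r=2.\]
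In particular, $\Sim(u)$ meets at most three optimal clusters.
\end{fact}

\begin{proof}[Proof of Fact \ref{fact:three}]
Since $\sum_ix_i(N_u)\le d_u=2\phi+e_u$, adding the hypotheses gives $\sum_is_i+(r-1)e_u\le2\phi$. Now use $e_u>\phi/3$. The last sentence follows from Fact \ref{fact:basic}(b,c).
\end{proof}

\begin{fact}\label{fact:pool}
Given $p\in V$ with $d_p>7\phi/3$, we can compute in time $O(d_p^2)$ a set $X_p\supseteq C(p)$ of at most $28d_p$ vertices, each of degree at most $2d_p$. If $p$ is high, then also $X_p\supseteq\Sim(p)$.
\end{fact}

\begin{proof}[Proof of Fact \ref{fact:pool}]
Let $N'$ consist of the vertices of $N_p$ of degree at most $2d_p$. Let $X_p$ consist of the vertices of degree at most $2d_p$ that have at least $d_p/14$ neighbors in $N'$. Scanning the lists of $N'$ gives the bounds on time and size.

Note that $d_p-2\phi>d_p/7$. Vertices of $C(p)$ and $\Sim(p)$ have degree at most $d_p+2\phi\le2d_p$, so $N_p\cap C(p)\subseteq N'$. A vertex of $C(p)$ has at least $d_p-2t>d_p/7$ neighbors in $N_p\cap C(p)$. A vertex $v\in\Sim(p)$ has at least $(d_p+d_v)/2-\phi-t\ge(d_p-2\phi)/2>d_p/14$ neighbors there.
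\end{proof}

\begin{fact}\label{fact:giant}
The giant clusters can be found in time $O(m)$. The number $h$ of optimal clusters that meet $H$ is $O(m/\phi^2)$.
\end{fact}

\begin{proof}[Proof of Fact \ref{fact:giant}]
If $d_p>4t$, then $C(p)=\{v:|N_v\triangle N_p|\le2t\}$. Indeed, members of $C(p)$ satisfy this inequality. Conversely, it implies $|N_v\cap N_p|>2t$, while vertices in different optimal clusters have at most $2t$ common neighbors. As $4t>7\phi/3$, Fact \ref{fact:pool} lets us find $C(p)$ in time $O(d_p^2)$. We do this once per giant cluster.

Whenever $d_p>7\phi/3$, the cluster $C(p)$ has at least $d_p-t$ vertices, each of degree at least $d_p-2t$. Its degrees therefore sum to $\Omega(d_p^2)$, and both statements follow.
\end{proof}

\section{Technical Overviews}

\subsection{From overlapping sets to a clustering}

A valid set may lose $4\phi/3$ of its vertices, and those that remain will still have at most $7\phi/3$ disagreements each. In other words, it only has to keep $\delta_S$ vertices. So it is enough to cover $H$ by valid sets that may overlap, provided that each set can be given its demand in vertices of its own. This is a bipartite matching problem, and the task is to choose a cover that satisfies Hall's condition.

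The optimal clusters supply the vertices. By Fact \ref{fact:basic}(d), a set of the cover has a large intersection with each optimal cluster that it meets. The danger is that many sets rely on the same part of one optimal cluster $C$. We rule this out in two ways. First, we use only sets that can be extended to a fractional clustering of their surroundings. If such an extension divides the relevant vertices of $C$ into three parts, those parts can replace all the sets that cover $C$, and local search bounds the total demand. Otherwise, each extension splits one relevant vertex off from all the others. A pointwise inequality (Proposition \ref{prop:sep}) shows that this can happen for many vertices only if their demands are small.

\subsection{The algorithm}

The cover is chosen from the family given by the following lemma, which we prove in Section \ref{sec:candidates}. Throughout, ``with high probability'' (w.h.p.) means with probability $1-n^{-c}$ for a constant $c$ of our choice.

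\begin{lemma}\label{lem:candidates}
In time $O(f(\eps)\,m\log n)$ we can compute, w.h.p., a partition of $H$ into \emph{cells} and a family $\cA_0$ of valid sets, called \emph{candidates}, with the following properties.
\begin{enumerate}
\item[(i)] Each cell lies in one optimal cluster, and each optimal cluster contains at most $K$ cells, where $K$ is an absolute constant.
\item[(ii)] The sets $S\cap H$ for $S\in\cA_0$ are distinct, and each is a union of cells.
\item[(iii)] For each optimal cluster $C$ that meets $H$, there is a candidate $\widetilde C$ with $\widetilde C\cap H=C\cap H$ and $\sigma_{\widetilde C}\le\sigma^*_C$.
\end{enumerate}
For fixed $\eps$, this can also be done in deterministic polynomial time.
\end{lemma}

\begin{algorithm}\label{alg:main}
\textbf{Input:} $G$, $\eps$, and an integer $t\ge\max\{\OPT,1\}$. \textbf{Output:} a clustering.
\begin{enumerate}
\item Find the giant clusters (Fact \ref{fact:giant}) and the candidates (Lemma \ref{lem:candidates}).
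\item Discard candidates that cannot be extended, and cover $H$ with the rest by local search (Section \ref{sec:search}). Call the cover $\cF$.
\item Find disjoint sets $\widehat S\subseteq S$ with $|\widehat S|=\lceil\delta_S\rceil$, for $S\in\cF$ (Section \ref{sec:hall}).
\item Add each unused high vertex $u$ to $\widehat S$ for some $S\in\cF$ that contains $u$.
\item Return the giant clusters, the sets $\widehat S$, and a singleton for each remaining vertex.
\end{enumerate}
\end{algorithm}

\section{Properties of a Locally Optimal Cover}

This section proves Theorem \ref{thm:main}, assuming Lemma \ref{lem:candidates}. Section \ref{sec:sep} gives the pointwise inequality, and Section \ref{sec:search} defines the cover. Section \ref{sec:demand} bounds the demand placed on one optimal cluster, from which Section \ref{sec:hall} derives Hall's condition.

\subsection{A separation inequality}\label{sec:sep}

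In the next proposition, think of $x_i$ as a cluster for $u_i$ and of $z_i$ as a disjoint cluster for all the other $u_j$.

\begin{proposition}\label{prop:sep}
Let $k\ge4$ and $\beta=3/2$, or let $k=10$ and $\beta=21/16$. Let $u_1,\dots,u_k\in V$, and let $x_i,z_i,r_i\in[0,1]^V$ satisfy $x_i+z_i+r_i=\one_V$ for each $i$. Then
\[(k-1)\sum_{i}x_i(N_{u_i})\le\sum_i\sum_{j\ne i}\Big(\beta\, y(u_j,z_i)-(\beta-1)\,r_i(N_{u_j})\Big).\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:sep}]
We show that each coordinate $v\in V$ contributes at most $0$ to the left side minus the right side. Let $J=\{j:v\in N_{u_j}\}$, $s=|J|$, and $q=k-s$. The contribution of index $i$ is affine in $(x_i(v),z_i(v),r_i(v))$, and its values at the three extreme points are
\[
\begin{array}{c|ccc}
 & x_i(v)=1 & z_i(v)=1 & r_i(v)=1\\ \hline
i\in J & k-1-\beta(s-1) & -\beta q & -(s-1)\\
i\notin J & -\beta s & -\beta(q-1) & -s
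\end{array}
\]
Only the top left entry can be positive, and we may assume that it is. The total is then at most
\[s(k-1)-\beta s(s-1)-q\min\{s,\beta(q-1)\}.\]
If the minimum is $s$, this equals $(1-\beta)s(s-1)\le0$. Otherwise we need
\[s(k-1)\le\beta\big(s(s-1)+q(q-1)\big).\]
For $\beta=3/2$, this is equivalent to $(s-q)(s-q-1)+2q(q-2)\ge0$. Both terms are nonnegative unless $q=1$, in which case $s\ge3$ and the sum is $(s-1)(s-2)-2\ge0$. For $k=10$ and $\beta=21/16$, it is equivalent to $(s-7)(7s-45)\ge0$, which holds for every integer $s$.
\end{proof}

\subsection{Pruning and local search}\label{sec:search}

Choose one vertex of each cell as its \textit{leader}. By Fact \ref{fact:three}, a leader is similar to at most $3K$ leaders, and by Fact \ref{fact:pool} we can list them in time $O(\phi^2)$. Hence each candidate contains $O(1)$ cells, each cell lies in $O(1)$ candidates, and $|\cA_0|=O(h)$. Call two candidates \textit{adjacent} if they share a high vertex. This defines a graph of bounded degree on $\cA_0$, in which we measure distances.

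For a family $\cT$ of candidates and a leader $u$, let $\cT[u]$ consist of the members of $\cT$ that contain a leader similar to $u$.

\begin{definition}
An \textit{extension at} $B\in\cA_0$ is a family $\cT$ of pairwise nonadjacent candidates, together with vectors $x_T\in[0,1]^V$ satisfying $\sum_{T\in\cT}x_T\le\one_V$, such that for every leader $u\in B$:
\begin{enumerate}
\item[(E1)] each leader similar to $u$ lies in a member of $\cT$;
\item[(E2)] if $u\in T\in\cT$, then $y(u,x_T)\le\phi$ and $x_T(N_u)\ge(d_u+\sigma_T)/2$;
\item[(E3)] if $T\in\cT[u]$, then $x_T(N_u)\ge(e_u+\sigma_T)/2$.
\end{enumerate}
\end{definition}

\paragraph{Pruning}
Start with $\cA=\cA_0$. Delete $S$ from $\cA$ if $S$ shares a high vertex with some $B\in\cA_0$ and no extension $\cT\subseteq\cA$ at $B$ contains $S$. Repeat until no deletion applies.

No candidate $\widetilde C$ is ever deleted. Indeed, by Fact \ref{fact:basic}(b,c) and Lemma \ref{lem:candidates}(iii), the family of all the $\widetilde C$, with $x_{\widetilde C}=\one_C$, is an extension at every $B$. In particular, the final family $\cA$ covers $H$.

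Only the members of $\bigcup_{u}\cT[u]$, over leaders $u\in B$, matter in an extension at $B$. So there are $O(1)$ families to consider for each $B$. For a given family we may take the vectors $x_T$ to be constant on each region of the Venn diagram of the sets $N_u$, by averaging. Their existence is then a system of $O(1)$ linear inequalities in $O(1)$ unknowns, which takes time $O(\phi)$ to set up. Each deletion affects $O(1)$ tests, so pruning takes time $O(h\phi)$.

\paragraph{Local search}
A candidate $S$ is \textit{small} if $\delta_S\le\phi/3$, and \textit{large} otherwise. Put $\tau_S=1$ for small sets and $\tau_S=2$ for large sets. For a family $\cS$, let $\tau(\cS)$ and $\delta(\cS)$ denote the sums over its members. The \textit{weight} of $\cS$ is the pair $(\tau(\cS),\delta(\cS))$, and weights are compared lexicographically. A \textit{cover} is a subfamily of $\cA$ whose union contains $H$.

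Start with the cover $\cF=\cA$. A \textit{move} picks a candidate and changes $\cF$ within distance $3$ of it, so as to obtain a cover of smaller weight. Make moves until none is possible.

At most $O(h)$ moves decrease $\tau(\cF)$, and each of them increases $\delta(\cF)$ by $O(\phi)$. Every other move decreases $\delta(\cF)$ by at least $1/3$. So there are $O(h\phi)$ moves. After each move only $O(1)$ candidates need to be examined again, and the search takes time $O(h\phi)$. From now on, $\cF$ is the final cover.

\begin{fact}\label{fact:exchange}
Let $\cS\subseteq\cF$ lie within distance $2$ of one candidate, and let $\cT\subseteq\cA$ be such that $(\cF\setminus\cS)\cup\cT$ is a cover. Then the weight of $\cS$ is at most that of $\cT$. If $\cT=\{T\}$, then $\tau(\cS)\le2$ and $\delta(\cS)\le\delta_T$.
\end{fact}

\begin{proof}[Proof of Fact \ref{fact:exchange}]
Discard the members of $\cT$ that share no high vertex with a member of $\cS$. If the first statement failed, the exchange would now be a move. For the second statement, either $\tau(\cS)=\tau_T$ and the demands decide the comparison, or $\tau(\cS)<\tau_T$. In the latter case $\cS$ is empty, or $\cS$ is one small set and $T$ is large.
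\end{proof}

\subsection{Bounding the demand on one optimal cluster}\label{sec:demand}

For each optimal cluster $C$ that meets $H$, fix an inclusion-minimal subfamily $\cF_C\subseteq\cF$ that covers $C\cap H$. The next lemma is the main step of the analysis. We divide its proof into two claims.

\begin{lemma}\label{lem:demand}
Let $\cF_C=\{S_1,\dots,S_k\}$, with demands $\delta_1\ge\dots\ge\delta_k$. Then
\[\delta_2+\dots+\delta_k\le2\phi/3.\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:demand}]
If $\tau(\cF_C)\le3$, then $S_2,\dots,S_k$ are at most two small sets, and we are done. So assume that $\tau(\cF_C)\ge4$.

By minimality, there is a leader $u_i\in C\cap S_i$ that lies in no other $S_j$. These leaders are pairwise similar. Since $S_i$ survived pruning, there is an extension $\cT_i\subseteq\cA$ at $\widetilde C$ that contains $S_i$. For all $i$ and $j$, the following hold.
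\begin{itemize}
\item $\cT_i[u_j]$ includes every member of $\cT_i$ that contains one of $u_1,\dots,u_k$.
\item $\cT_i[u_j]$ covers $S_j\cap H$. This follows from (E1), as all leaders in $S_j$ are similar to $u_j$.
\item By (E2), (E3), and Fact \ref{fact:three}, we have $|\cT_i[u_j]|\le3$, and
\begin{equation}\label{eq:budget}
\delta(\cT_i[u_j])\le4\phi/3\ \text{ if }|\cT_i[u_j]|=2,\qquad
\delta(\cT_i[u_j])<2\phi/3\ \text{ if }|\cT_i[u_j]|=3.
\end{equation}
\end{itemize}
All the $S_j$ are within distance $1$ of $\widetilde C$, so Fact \ref{fact:exchange} applies to any subfamily of $\cF_C$.

Suppose that, for some $i$, the leaders $u_1,\dots,u_k$ occupy three members of $\cT_i$. Then $\cT_i[u_j]$ equals this triple for every $j$, so the triple can replace all of $\cF_C$. By (\ref{eq:budget}) it has at most one large member, so its $\tau$-value is at most $4\le\tau(\cF_C)$. Fact \ref{fact:exchange} forces the two $\tau$-values to be equal, and then gives $\delta(\cF_C)<2\phi/3$.

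We may therefore assume that, for every $i$, the leaders $u_j$ with $j\ne i$ all lie in one set $M_i\in\cT_i$. Say that $j\ne i$ is \textit{tame for} $i$ if $\cT_i[u_j]=\{S_i,M_i\}$. The sets $S_j$ with $j$ tame for $i$ can together be replaced by $M_i$, because $S_i$ stays in the cover. By Fact \ref{fact:exchange},
\begin{equation}\label{eq:tame}
\sum_{j\text{ tame for }i}\tau_{S_j}\le2\qquad\text{and}\qquad\sum_{j\text{ tame for }i}\delta_j\le\delta_{M_i}.
\end{equation}
It remains to prove the following two claims in this situation.

\begin{claim}\label{claim:many}
If $k\ge4$, then $\delta_2+\dots+\delta_k\le2\phi/3$.
\end{claim}

\begin{claim}\label{claim:few}
If $k\le3$, then $\delta_2+\dots+\delta_k\le2\phi/3$.
\end{claim}

Together they give the lemma.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:many}]
Let $x_i$ and $z_i$ be the vectors of $S_i$ and $M_i$ in the extension $\cT_i$, and put $r_i=\one_V-x_i-z_i$. By (E2),
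\[x_i(N_{u_i})\ge\frac{d_{u_i}+\sigma_{S_i}}2\ge\frac{4\phi}3+\frac{\delta_i}2,\qquad\text{and}\qquad y(u_j,z_i)\le\phi\ \text{ for }j\ne i.\]
If $j\neq i$ is not tame for $i$, then $\cT_i[u_j]$ has a third member, and (E3) gives $r_i(N_{u_j})\ge\phi/3$. By (\ref{eq:tame}), for each $i$ this is the case for at least $k-3$ indices $j$. Apply Proposition \ref{prop:sep} with $\beta=3/2$ and divide by $k(k-1)$. Writing $\bar\delta$ for the average of the $\delta_i$, we get
\[\frac{4\phi}3+\frac{\bar\delta}2\le\frac{3\phi}2-\frac{\phi}{6}\cdot\frac{k-3}{k-1}=\frac{4\phi}3+\frac{\phi}{3(k-1)}.\]
As $\delta_1$ is the largest demand, $\delta_2+\dots+\delta_k\le(k-1)\bar\delta\le2\phi/3$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:few}]
The claim is clear if $S_2$ is small, so assume that $S_1$ and $S_2$ are large.

Suppose that $2$ is not tame for $1$, so that $\cT_1[u_2]=\{S_1,M_1,L\}$ for some $L$. By (\ref{eq:budget}),
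\[\delta_{M_1}+\delta_L<2\phi/3-\delta_1<\phi/3<\delta_2 .\]
Thus $M_1$ and $L$ are small. Replacing $S_2$ by them gives a cover with no larger $\tau$-value and smaller demand, contradicting Fact \ref{fact:exchange}.

So $2$ is tame for $1$, and $\delta_2\le\delta_{M_1}$ by (\ref{eq:tame}). An index $3$ cannot be tame for $1$, by (\ref{eq:tame}). It cannot fail to be tame either, by (\ref{eq:budget}), since $\delta_1+\delta_{M_1}>2\phi/3$. Hence $k=2$, and (\ref{eq:budget}) gives $2\delta_2\le\delta_1+\delta_{M_1}\le4\phi/3$.
\end{proof}

\subsection{Hall's condition}\label{sec:hall}

Let $D_S=\lceil\delta_S\rceil=\sigma_S-\lfloor\phi/3\rfloor$, and let $D(\cF')=\sum_{S\in\cF'}D_S$. Note that $D_S=\delta_S+\theta$, where $\theta=\phi/3-\lfloor\phi/3\rfloor\le2/3$. Call $S\in\cF'$ \textit{secure in} $\cF'$ if at least $D_S$ of its vertices lie in no other member of $\cF'$. The last term in the following lemma is needed only for the run-time.

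\begin{lemma}\label{lem:hall}
For every $\cF'\subseteq\cF$,
\[\Big|\bigcup_{S\in\cF'}S\Big|\ \ge\ D(\cF')+\frac1{12}\,\big|\{S\in\cF':S\text{ is not secure in }\cF'\}\big|.\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:hall}]
Say that $S\in\cF$ is \textit{incident} to $C$ if $S\in\cF_C$. Every $S\in\cF$ is incident to some optimal cluster, since otherwise it could be dropped from the cover. Call $S$ \textit{pendant} if it is incident to exactly one. The pendant sets incident to $C$ can together be replaced by $\widetilde C$, so by Fact \ref{fact:exchange} their total demand is at most $\delta_{\widetilde C}$.

Let $W$ be the union of $\cF'$. Form the bipartite incidence graph between $\cF'$ and the optimal clusters incident to its members. Consider one connected component, with sets $\cS$, and let $k=|\cS|$. Sums over $C$ below range over the clusters of this component. Define its \textit{surplus} as the integer
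\[\Delta=\sum_C|W\cap C|-D(\cS).\]
The optimal clusters are disjoint. So it suffices to show that $\Delta\ge0$, and that $\Delta\ge k/12$ unless $\cS$ consists of one secure set.

Let $\cS_C=\cS\cap\cF_C$, let $k_C=|\cS_C|$, and let $\pi_C\le\delta_{\widetilde C}$ be the total demand of the pendant sets in $\cS_C$. Let $S$ have the largest demand in $\cS_C$, and put $\rho_C=\delta(\cS_C)-\delta_S$. Lemma \ref{lem:demand} implies $\rho_C\le2\phi/3$. Each other member of $\cS_C$ contains a vertex of $C$ that lies in no other member of $\cF_C$. Using Fact \ref{fact:basic}(d) and $\sigma^*_C\ge\sigma_{\widetilde C}$, we obtain
\begin{align*}
|W\cap C|&\ge|S\cap C|+k_C-1\ \ge\ \frac{\delta_S+\delta_{\widetilde C}}2+\frac\phi3+k_C-1\\
&\ge\frac{\delta(\cS_C)+\pi_C}2+\Big(\frac\phi3-\frac{\rho_C}2\Big)+k_C-1 .
\end{align*}
In $\sum_C(\delta(\cS_C)+\pi_C)$, the demand of each member of $\cS$ is counted at least twice. Therefore
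\begin{equation}\label{eq:surplus}
\Delta\ \ge\ \sum_C\Big(\frac\phi3-\frac{\rho_C}2\Big)+\sum_C(k_C-1)-k\theta .
\end{equation}
The terms of the first sum are nonnegative. The second sum is at least $k-1$ by connectivity, with equality only if the component is a tree. Hence $\Delta\ge k/3-1>-1$, and so $\Delta\ge0$. This is already Hall's condition.

If $k\ge4$, then $\Delta\ge k/3-1\ge k/12$. So assume that $k\le3$ and $\Delta=0$; we must show that $\cS$ is one secure set. The component is a tree, since otherwise (\ref{eq:surplus}) gives $\Delta\ge k/3$.

Suppose first that $k_C\ge2$ for every $C$. The component then has at most $k-1\le2$ clusters, and $\cS$ lies within distance $2$ of one candidate. The candidates $\widetilde C$ of these clusters can replace $\cS$, so $\tau(\cS)$ is at most twice the number of clusters. It follows that $k_C=2$ for every $C$ and that some member of $\cS$ is small. Thus $\rho_C\le\phi/3$ for some $C$. Also $\phi>3$, because every demand exceeds $1$. Now (\ref{eq:surplus}) gives $\Delta\ge\phi/6+k/3-1>0$, a contradiction.

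So some $C$ has $k_C=1$ and $\rho_C=0$. Then (\ref{eq:surplus}) gives $\Delta\ge\lfloor\phi/3\rfloor+(k-1)(1-\theta)$, which forces $\phi\le2$ and $\cS=\{S\}$. Here $D_S=\sigma_S$. Each cluster incident to $S$ contains more than $\sigma_S/2$ vertices of $S$, so $S$ is pendant, say at $C$, and $\sigma_S\le\sigma_{\widetilde C}\le\sigma_C^*$. Since $|W\cap C|=\sigma_S$, Fact \ref{fact:basic}(d) shows that $\sigma_C^*=\sigma_S$ and $W\cap C=S\cap C$.

Suppose that another set $S'\in\cF'$ meets $C$. It is incident to some $C'\ne C$, and
\[\sigma_{S'}+\phi=|S'|\ge|S'\cap C|+|S'\cap C'|\ge\sigma_{S'}+(\sigma^*_C+\sigma^*_{C'})/2 .\]
This gives $|W\cap C|=\sigma_C^*\le2\phi-2\le2\le|S'\cap C|$, so $S\cap C\subseteq S'$. But then $S$ can be dropped from the cover, a contradiction. Hence the $D_S$ vertices of $S\cap C$ lie in no other member of $\cF'$, and $S$ is secure.
\end{proof}

\begin{lemma}\label{lem:flow}
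Disjoint sets $\widehat S\subseteq S$ with $|\widehat S|=D_S$, for $S\in\cF$, exist and can be found in time $O(m\log n)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
Use the flow network with an arc of capacity $D_S$ from the source to each $S\in\cF$, and unit arcs from each set to its vertices and from those vertices to the sink. It has $O(h\phi)$ arcs, and a phase of Dinic's algorithm \cite{Din70} on it takes time $O(h\phi)$. We show that an integral flow that leaves some set $S_0$ unsaturated has an augmenting path of length $O(\phi\log n)$. Then $O(\phi\log n)$ phases saturate all sets, in total time $O(h\phi^2\log n)=O(m\log n)$.

View the flow as an assignment of vertices to sets. Let $\cF_0=\{S_0\}$, and obtain $\cF_{i+1}$ from $\cF_i$ by adding every set to which a vertex of $\bigcup\cF_i$ is assigned. If $\bigcup\cF_{i+1}$ contains an unassigned vertex, there is an augmenting path of length $O(i+1)$. Suppose that it does not.

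No $S\in\cF_i$ is secure in $\cF_{i+1}$. If it were, $D_S$ vertices lying in no other member of $\cF_{i+1}$ would be assigned to it. This is impossible for $S_0$, and every other $S\in\cF_i$ is also assigned a vertex of a set that was added before it. By Lemma \ref{lem:hall} and $D_S\le4\phi$,
\[D(\cF_{i+2})\ge\Big|\bigcup\cF_{i+1}\Big|\ge D(\cF_{i+1})+\frac{|\cF_i|}{12}\ge\Big(1+\frac1{48\phi}\Big)D(\cF_i).\]
Since $D(\cF)\le n$, this can continue only while $i=O(\phi\log n)$.
\end{proof}

\subsection{Completing the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:det}}\label{sec:complete}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Run Algorithm \ref{alg:main} with $t\ge\max\{\OPT,1\}$. Valid sets avoid the giant clusters, so the output is a partition. A vertex of a giant cluster has at most $t$ disagreements. A vertex $v$ left as a singleton in the last step is not high, so it has $d_v-1\le7\phi/3$ disagreements. Finally, for $v\in\widehat S$,
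\[y(v,\widehat S)\le y(v,S)+|S\setminus\widehat S|\le\phi+|S|-D_S=2\phi+\lfloor\phi/3\rfloor .\]
The value of the output is therefore at most $\frac73(1+\eps)t$. By Fact \ref{fact:giant}, Section \ref{sec:search}, and Lemmas \ref{lem:candidates} and \ref{lem:flow}, the run takes time $O(f(\eps)\,m\log n)$.

As $\OPT$ is unknown, we try $t=\lfloor(1+\eps)^i\rfloor$ for $i=0,1,\dots,\lceil\log_{1+\eps}n\rceil$, and abandon any run that fails or exceeds its time bound. We also try the partition into connected components of the positive edges, which is optimal when $\OPT=0$. Each clustering is evaluated in time $O(m)$, and we return the best. If $\OPT\ge1$, some guess satisfies $\OPT\le t\le(1+\eps)\OPT$, which gives value at most $\frac73(1+\eps)^2\OPT$ w.h.p. Replacing $\eps$ by $\eps/6$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:det}]
The only randomized step is Lemma \ref{lem:candidates}. Use its deterministic version.
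\end{proof}

\section{Finding the Candidates via Sampling}\label{sec:candidates}

We now prove Lemma \ref{lem:candidates}. Section \ref{sec:types} shows that the vertices of $\Sim(p)$ fall into $O(1)$ classes that no nearly feasible clustering can split. Section \ref{sec:cells} computes the cells, and Section \ref{sec:fill} completes unions of cells to valid sets. Both computations use the following standard step.

\begin{fact}\label{fact:step}
Let $\cK$ be a closed convex set containing $c$ and $z$. Suppose that $\langle g,c-z\rangle\ge\mu>0$ and $\|g\|_2^2\le b$. Then the Euclidean projection $z'$ of $z+(\mu/b)g$ onto $\cK$ satisfies $\|z'-c\|_2^2\le\|z-c\|_2^2-\mu^2/b$.
\end{fact}

\begin{proof}[Proof of Fact \ref{fact:step}]
Expand $\|z+(\mu/b)g-c\|_2^2$, and note that projection does not increase the distance to $c$.
\end{proof}

\subsection{Few vertices can be pairwise separated}\label{sec:types}

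Fix $p\in H$. A \textit{sketch} consists of vectors $z_1,z_2,z_3\in[0,1]^V$ with $z_1+z_2+z_3\le\one_V$, and a labeling $\ell:\Sim(p)\to\{1,2,3\}$, such that $y(v,z_{\ell(v)})\le1.005\phi$ for all $v\in\Sim(p)$. It \textit{separates} two vertices if it gives them different labels. In any sketch,
\begin{equation}\label{eq:margin}
z_{\ell(v)}(N_v)\ge d_v-1.005\phi>1.328\phi,\qquad\text{and}\qquad z_a(N_v)\le1.005\phi\ \text{ for }a\ne\ell(v).
\end{equation}

\begin{proposition}\label{prop:types}
If every two vertices of $Q\subseteq\Sim(p)$ are separated by some sketch, then $|Q|\le K:=1000^{2400}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:types}]
A \textit{test} is a sketch together with a label $a$, and it asks whether a vertex has label $a$. The \textit{rank} of a nonempty subset of $\Sim(p)$ is the largest depth of a complete binary decision tree of tests in which every leaf is reached by a vertex of the subset. If a test splits a set into two nonempty sides, then one of the sides has smaller rank.

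We first show that ranks are at most $2400$. Take such a tree of depth $R$, and follow a uniformly random path to a leaf, reached by a vertex $v$. Let $z^{(i)}$ be the vector $z_a$ of the $i$th test on the path. Let $\xi_i=1$ if the answer to that test is yes, and $\xi_i=-1$ otherwise. By (\ref{eq:margin}), $\xi_i(z^{(i)}(N_v)-1.15\phi)\ge0.1\phi$. Each tested label is used by some vertex, whose degree is at most $4\phi$, so $\|z^{(i)}\|_2^2\le z^{(i)}(V)\le6\phi$. The $\xi_i$ are independent fair signs, and $z^{(i)}$ depends only on the earlier ones. Hence
\[0.1\phi R\le\mathbf E\Big\langle\one_{N_v},\sum_i\xi_iz^{(i)}\Big\rangle\le\sqrt{4\phi}\,\Big(\mathbf E\Big\|\sum_i\xi_iz^{(i)}\Big\|_2^2\Big)^{1/2}\le\sqrt{4\phi\cdot6\phi R},\]
which gives $R\le2400$.

Now suppose that $|Q|>K$. While some test splits $Q$ into two sides of size at least $|Q|/1000$, replace $Q$ by a side of smaller rank. This stops within $2400$ steps, with $|Q|\ge2$. At that point every sketch has a \textit{main} label, carried by all but fewer than $|Q|/1000$ vertices of $Q$. At most one vertex of $Q$ has the main label in every sketch. For each of the others, fix a sketch in which it does not have the main label.

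Draw $u_1,\dots,u_{10}$ independently and uniformly from these other vertices. For $i\ne j$, the probability that $u_j$ lacks the main label in the sketch of $u_i$ is less than $1/500$. So there is an outcome in which none of these $90$ events occurs. In the sketch of $u_i$, let $x_i$ be the vector of the label of $u_i$, and let $z_i$ now denote the vector of the main label. Proposition \ref{prop:sep} with $k=10$, together with (\ref{eq:margin}), gives
\[1.328\phi<\tfrac{21}{16}\cdot1.005\phi<1.32\phi,\]
a contradiction.
\end{proof}

\subsection{Computing the cells}\label{sec:cells}

\begin{proposition}\label{prop:split}
Given $p\in H$, in time $O(\phi^2\log n)$ we can w.h.p.\ partition $\Sim(p)$ into at most $K$ parts, each contained in one optimal cluster.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:split}]
In time $O(\phi^2)$, compute $\Sim(p)$ and all the nonempty lists $N_x\cap\Sim(p)$. We describe a procedure that takes $u,v\in\Sim(p)$ and, in time $O(\phi\log n)$, either gives up or returns a sketch that separates them. W.h.p.\ its output is correct, and it does not give up when $C(u)\ne C(v)$.

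Allow only label $1$ for $u$, only label $2$ for $v$, and any label for the other vertices. Let $\cK$ be the set of triples $z=(z_1,z_2,z_3)$ of nonnegative vectors with sum at most $\one_V$. Put $\mu=\phi/1000$ and start at $z=0$.

In step $i=1,2,\dots$, estimate $y(w,z_a)$ to within $\mu$ for all $w\in\Sim(p)$ and all $a$. If every $w$ has an allowed label whose estimate is at most $\phi+2\mu$, these labels give a sketch, and we return it. Otherwise we have found a vertex $w$ with $y(w,z_a)>\phi+\mu$ for every allowed label $a$. Branch on the allowed labels. In branch $a$, let $g$ vanish outside the $a$th vector of the triple. In that vector, let $g$ be $+1$ on $N_w$, $-1$ on the rest of the support of $z_a$, and $0$ elsewhere. Replace $z$ by the projection of $z+\frac{\mu}{4i\phi}g$ onto $\cK$. The projection acts on each vertex separately, so $z$ remains supported on the neighborhoods used so far. In particular, $\|g\|_2^2\le4i\phi$.

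Suppose that $C(u)\ne C(v)$. Let $c_1$ and $c_2$ be the indicators of $C(u)$ and $C(v)$. Let $c_3$ be the indicator of the third optimal cluster that meets $\Sim(p)$, or $0$ if there is none. Then $c=(c_1,c_2,c_3)\in\cK$ and $\|c\|_2^2\le15\phi$. Follow the branch that always chooses the label of $C(w)$. Since $c_a-z_a\ge0$ outside the support of $z_a$, we have
\[\langle g,c-z\rangle\ge\langle2\cdot\one_{N_w}-\one_V,\,c_a-z_a\rangle=y(w,z_a)-y(w,c_a)\ge\mu .\]
By Fact \ref{fact:step}, step $i$ decreases $\|z-c\|_2^2$ by at least $\phi/(4\cdot10^6\,i)$. The harmonic series diverges, so this branch returns a sketch within an absolute constant number of steps. We explore all branches to that depth, and give up if none returns.

There are $O(1)$ steps in all, and every support has size $O(\phi)$. By Hoeffding's inequality, $O(\log n)$ uniform samples $x$ from the support of $z_a$ suffice w.h.p.\ to estimate every $z_a(N_w)$ to within $\mu/2$, and hence every $y(w,z_a)$ to within $\mu$. Scanning the lists $N_x\cap\Sim(p)$ of the samples takes time $O(\phi\log n)$.

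Now start with the partition of $\Sim(p)$ into one part. In a round, choose a vertex $u$ of each part, and run the procedure on $u$ and every other vertex $v$ of that part. If a sketch is returned, refine the partition by its labels and start a new round. Vertices of different parts are always separated by a sketch. By Proposition \ref{prop:types}, there are at most $K$ parts and at most $K$ rounds, each with $O(\phi)$ calls. When a round returns no sketch, every part lies in one optimal cluster.
\end{proof}

\subsection{Completing a group to a valid set}\label{sec:fill}

\begin{proposition}\label{prop:fill}
Given a nonempty set $\Gamma\subseteq H$ of size $O(\phi)$, in time $O(f(\eps)\,\phi^2\log n)$ we can either give up or return a valid set $S$ with $S\cap H=\Gamma$. If $\Gamma=C\cap H$ for an optimal cluster $C$, then w.h.p.\ we return a set with $\sigma_S\le\sigma^*_C$.
\end{proposition}

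\begin{proof}[Proof of Proposition \ref{prop:fill}]
Pick $p\in\Gamma$, and obtain $X$ from $X_p$ by removing $H\setminus\Gamma$ and the giant clusters. Then $|X|\le112t$. Give up if $\Gamma\not\subseteq X$. Otherwise we generate a list of subsets of $X$, and return the smallest listed set that is valid and contains $\Gamma$, if there is one. For the analysis, assume that $\Gamma=C\cap H$, so that $\Gamma\subseteq C\subseteq X$. We need a listed valid set that contains $\Gamma$ and has size at most $|C|+\phi-t$.

Let $t_0$ be a sufficiently large constant times $\eps^{-2}\log(1/\eps)$. If $t<t_0$, we list all subsets of $X$, and $C$ is among them. So assume that $t\ge t_0$. Put $\mu=\eps t/8$, so that $4\mu\le\phi-t$, and let $\cK=\{z\in[0,1]^X:z=1\text{ on }\Gamma\}$. For $z\in\cK$, define
\[Y=\{v\in X:y(v,z)>t+\mu\}.\]
To \textit{round} $z$, form a set $S$ by including each $v\in X\setminus Y$ independently with probability $z(v)$. Call $z$ \textit{good} if
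\[z(X)\le|C|+\mu,\qquad Y\cap\Gamma=\emptyset,\qquad\text{and}\qquad z(Y)\le2\mu.\]

If $z$ is good, then $\Gamma\subseteq S$, $\mathbf E|S|\le|C|+\mu$, and $\mathbf E\,y(v,S)\le t+3\mu$ for all $v\in X\setminus Y$. By Hoeffding's inequality, the probability that one of these quantities exceeds its mean by more than $\mu$ is at most $(|X|+1)e^{-2\mu^2/|X|}\le1/2$. So with probability at least $1/2$, the set $S$ is as required.

For $v\in X$, let $g_v=2\cdot\one_{N_v\cap X}-\one_X$. If $v\in Y\cap C$, then $\langle g_v,\one_C-z\rangle=y(v,z)-y(v,C)>\mu$. Hence, if $z$ is not good, one of the following directions $g$ satisfies $\langle g,\one_C-z\rangle\ge\mu$.
\begin{itemize}
\item If $z(X)>|C|+\mu$, take $g=-\one_X$.
\item If $Y\cap\Gamma\ne\emptyset$, take $g=g_v$ for any $v\in Y\cap\Gamma$.
\item If $z(Y)>2\mu$ and $|Y\cap C|\le\mu$, take $g=-\one_Y$.
\item If $|Y\cap C|>\mu$, take $g=g_v$ for a uniformly random $v\in Y$. This works with probability at least $\mu/|X|$.
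\end{itemize}

A \textit{trial} starts at $z=\one_\Gamma$ and makes $\lfloor|X|^2/\mu^2\rfloor+1=O(\eps^{-2})$ steps. In each step it rounds $z$ and lists the result. It then chooses one of the four options uniformly at random, with $g=0$ if the option is undefined, and replaces $z$ by the projection of $z+(\mu/|X|)g$ onto $\cK$.

While $z$ is not good, each step has probability $\Omega(\eps)$ of choosing a direction that works. By Fact \ref{fact:step}, such a step decreases $\|z-\one_C\|_2^2$, which is initially at most $|X|$, by at least $\mu^2/|X|$. So a trial rounds a good vector successfully with probability at least $\eps^{O(1/\eps^2)}$. A step takes time $O(\phi^2)$, and $(1/\eps)^{O(1/\eps^2)}\log n$ trials succeed w.h.p.
\end{proof}

\subsection{Completing the proof of Lemma \ref{lem:candidates}}

\begin{proof}[Proof of Lemma \ref{lem:candidates}]
Greedily choose a maximal set of high vertices no two of which are similar. They lie in distinct optimal clusters, so there are at most $h$ of them, and their sets $\Sim(p)$ cover $H$. Apply Proposition \ref{prop:split} to each of them, and then apply it again to one vertex of each resulting part. Take all parts from both stages and repeatedly merge parts that intersect. The resulting sets are the cells.

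Every part lies in one optimal cluster, and hence so does every cell. An optimal cluster $C$ that meets $H$ contains a part from the first stage. It therefore contains a vertex $q$ used in the second stage, and $C\cap H\subseteq\Sim(q)$ is covered by at most $K$ parts. This proves (i).

Choose the leaders, and call a union of cells a \textit{group} if their leaders are pairwise similar. By (i) and Fact \ref{fact:three}, there are $O(h)$ groups, each of size $O(\phi)$. Every nonempty set $C\cap H$ is a group. Apply Proposition \ref{prop:fill} to each group, and let $\cA_0$ consist of the sets returned. This gives (ii) and (iii). By Fact \ref{fact:giant}, the total time is $O(f(\eps)\,h\phi^2\log n)=O(f(\eps)\,m\log n)$.

For the deterministic version, compute the quantities $y(w,z_a)$ in Proposition \ref{prop:split} exactly. In Proposition \ref{prop:fill}, try all $n^{O(1/\eps^2)}$ sequences of directions, and round by the method of pessimistic estimators \cite{Rag88}. Given linear functions of independent bits whose Chernoff--Hoeffding tail bounds sum to at most $1/2$, this method finds in polynomial time an outcome in which none of the tail events occurs.
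\end{proof}

\section{Conclusion}

We gave a $(7/3+\eps)$-approximation for Min Max correlation clustering on complete graphs that runs in nearly linear time. The algorithm does not recover the optimal partition of the high-degree vertices. It covers them by overlapping clusters and lets a matching decide how the overlaps are shared.

The natural target for this approach is the factor $2$, since a vertex of degree above $2\cdot\OPT$ has a strict majority of its positive neighbors in its own optimal cluster. We have neither achieved this factor nor ruled it out. Our analysis needs the threshold $7/3$ in Fact \ref{fact:three}, where it limits the vertices similar to a given one to three clusters, and again in Lemma \ref{lem:demand}. The best factor achievable in polynomial time lies between $4/3$ and $7/3$, unless $\textsf{P}=\textsf{NP}$. It would also be interesting to beat the factor $3$ in nearly linear time with constants small enough for practical use.

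\begin{thebibliography}{99}

\bibitem{AKS19} S. Ahmadi, S. Khuller, and B. Saha. Min-max correlation clustering via MultiCut. In \textit{IPCO}, 2019.

\bibitem{BBC04} N. Bansal, A. Blum, and S. Chawla. Correlation clustering. \textit{Machine Learning}, 56:89--113, 2004.

\bibitem{CRS25} N. Cao, S. Roche, and H.-H. Su. Min-max correlation clustering via neighborhood similarity. In \textit{ESA}, 2025. arXiv:2502.12519.

\bibitem{CGS17} M. Charikar, N. Gupta, and R. Schwartz. Local guarantees in graph cuts and clustering. In \textit{IPCO}, 2017.

\bibitem{CGL20} V. Chatziafratis, N. Gupta, and E. Lee. Inapproximability for local correlation clustering and dissimilarity hierarchical clustering. arXiv:2010.01459, 2020.

\bibitem{DMN23} S. Davies, B. Moseley, and H. Newman. Fast combinatorial algorithms for min max correlation clustering. In \textit{ICML}, 2023. arXiv:2301.13079.

\bibitem{Din70} E. A. Dinic. Algorithm for solution of a problem of maximum flow in a network with power estimation. \textit{Soviet Mathematics Doklady}, 11:1277--1280, 1970.

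\bibitem{HIA24} H. Heidrich, J. Irmai, and B. Andres. A 4-approximation algorithm for min max correlation clustering. In \textit{AISTATS}, 2024. arXiv:2310.09196.

\bibitem{HS89} C. A. J. Hurkens and A. Schrijver. On the size of systems of sets every $t$ of which have an SDR, with an application to the worst-case ratio of heuristics for packing problems. \textit{SIAM Journal on Discrete Mathematics}, 2:68--72, 1989.

\bibitem{KMZ19} S. Kalhan, K. Makarychev, and T. Zhou. Correlation clustering with local objectives. In \textit{NeurIPS}, 2019.

\bibitem{Lit88} N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \textit{Machine Learning}, 2:285--318, 1988.

\bibitem{MS14} M. Malliaris and S. Shelah. Regularity lemmas for stable graphs. \textit{Transactions of the American Mathematical Society}, 366:1551--1585, 2014.

\bibitem{Nov62} A. B. J. Novikoff. On convergence proofs on perceptrons. In \textit{Symposium on the Mathematical Theory of Automata}, 1962.

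\bibitem{PM16} G. J. Puleo and O. Milenkovic. Correlation clustering and biclustering with locally bounded errors. In \textit{ICML}, 2016. arXiv:1506.08189.

\bibitem{Rag88} P. Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. \textit{Journal of Computer and System Sciences}, 37:130--143, 1988.

\bibitem{RSDON26} R. Rao K. N., J. Schl\"oter, S. Davies, A. Ouchene, and Y. Nazari. Correlation clustering with random partial information. arXiv:2608.16315, 2026.

\end{thebibliography}

\end{document}
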